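\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Lloc}{L^1_{loc}}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Martin boundary for spectral non-local operators\\ in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

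\begin{document}
\maketitle

\begin{abstract}
We determine all non-negative solutions of $\psi(-\Delta)h=0$, where $\Delta$ is the Dirichlet Laplacian of an arbitrary domain or non-compact Riemannian manifold and $\psi$ is an unbounded Bernstein function. Earlier descriptions required intrinsic ultracontractivity or explicit heat kernel bounds, and they produced the classical Martin boundary. We prove that the classical minimal Martin boundary always embeds into that of $\psi(-\Delta)$, and that the embedding is onto for every domain if and only if $\psi'(0+)<\infty$. For the spectral fractional Laplacian, the boundary of a planar domain can depend on the order of the operator. There is also a complete surface on which positive harmonic functions are constant and positive fractional harmonic functions need not be. The proofs use a tilted and truncated form of the factorization of the Green operator through conjugate Bernstein functions.
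\end{abstract}

\section{Introduction}

This article describes the non-negative solutions of the non-local equation
\begin{equation}\label{eq:main}
\psi(-\Delta)h=0\quad\text{in }M.
\end{equation}
Here $M$ is any domain in $\R^d$, or more generally any connected non-compact Riemannian manifold, $\Delta$ is its Dirichlet Laplacian, and $\psi$ is a Bernstein function. In probabilistic terms, these are the harmonic functions of the subordinate killed Brownian motion.

The model case is $\psi(\lambda)=\lambda^s$, $0<s<1$, which gives the spectral fractional Laplacian. We assume only that $\psi$ is unbounded, so the relativistic operators, $\log(1-\Delta)$ and $-\Delta+(-\Delta)^s$ are included.

In a regular bounded domain, the solutions of \eqref{eq:main} are parametrized by the same boundary measures as the classical harmonic functions. Two questions arise in a general domain. What are the solutions? Does subordination still preserve the minimal Martin boundary, that is, the set of minimal positive solutions up to multiples? We answer both. The second answer is negative for every fractional power.

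\subsection*{State-of-the-art}

Glover, Pop-Stojanovi\'c, Rao, \v{S}iki\'c, Song and Vondra\v{c}ek \cite{Glover} treated fractional powers in bounded domains whose heat semigroup is intrinsically ultracontractive. They obtained continuity, a Harnack inequality and a one-to-one correspondence with classical positive harmonic functions, and they identified the Martin boundary of bounded Lipschitz domains. Song and Vondra\v{c}ek \cite{SV} extended this theory to special Bernstein functions and killed stable processes, again through intrinsic ultracontractivity; see also \cite[Chapter 14]{SSV}. Kim, Song and Vondra\v{c}ek \cite{KSV16,KSV19} used heat kernel estimates to reach certain unbounded domains and to prove scale invariant results. Subcriticality of subordinated operators has recently been studied in \cite{OS}. We know of no earlier description of the solutions of \eqref{eq:main} in a general domain.

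On the analytic side, representations by a Poisson kernel are due to Abatangelo and Dupaigne \cite{AD} and Bio\v{c}i\'c \cite{Bio}. Bio\v{c}i\'c and Wagner \cite{BW} obtained one in bounded $C^{1,1}$ domains when $\Delta$ is replaced by a non-local operator.

Our starting point is the method of \cite{BW}, which goes back to \cite{Glover,SV,AD} and has two parts. First, the Poisson kernel is built by subordinating the boundary derivative of the heat kernel. Second, the Green operator is factored as $G=G^{\psi}G^{\psi^*}$, where $\psi^*(\lambda)=\lambda/\psi(\lambda)$, so that $G^{\psi^*}$ turns a solution of \eqref{eq:main} into a harmonic function of the base operator.

In a general domain there is no boundary derivative, and $G^{\psi^*}h$ may be identically infinite. We tilt and truncate the L\'evy measure of $\psi$ to get a conjugate operator which is finite on every solution. In place of the boundary derivative we use exit laws in the sense of Dynkin \cite{Dynkin}. Such kernels occur in Murata's description of the parabolic Martin boundary under intrinsic ultracontractivity \cite{Murata}, and subordinated exit laws occur in the work of Hmissi and his co-authors. The last ingredient is a theorem of Choquet--Deny type. Theorems of this type are also behind the Liouville theorems for L\'evy operators in $\R^d$, see \cite{BS}.

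\subsection*{Main results}

We describe the results for $\psi(\lambda)=\lambda^s$, with $s=1$ standing for the classical case.

\noindent\textbf{Representation:} We attach to $M$ a set $\Xi$ of boundary points that can be reached in finite time, and to each $\xi\in\Xi$ a solution $k^\xi_t(x)$ of the heat equation. These objects do not depend on $\psi$. By Theorem \ref{t:rep}, the non-negative solutions of \eqref{eq:main} are exactly the functions
\[
h(x)=g(x)+\int_\Xi K^s(x,\xi)\,\zeta(d\xi),\qquad K^s(x,\xi)=\frac1{\Gamma(s)}\int_0^\infty k^\xi_t(x)\,t^{s-1}dt,
\]
where $g\ge0$ is invariant under the heat semigroup and $\zeta$ is a measure for which the integral converges. The pair $(g,\zeta)$ is unique. Thus the minimal Martin boundary consists of a part that is independent of $s$, together with the set $\Xi_s$ of points at which $K^s$ is finite.

\noindent\textbf{Comparison with the classical boundary:} We always have $\Xi_1\subset\Xi_s$. The correspondence of \cite{Glover,SV} holds in every planar domain of finite area. For Bernstein functions with $\psi'(0+)<\infty$ it holds with no assumption on $M$ (Theorem \ref{t:invariance}). On a complete manifold with Ricci curvature bounded below, the non-negative solutions of \eqref{eq:main} are just the non-negative harmonic functions (Corollary \ref{c:ricci}).

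\noindent\textbf{New boundary points:} For every $s_0\in(0,1]$ there is a planar domain with a point that belongs to $\Xi_s$ exactly when $s<s_0$. More generally, every $\psi$ with $\psi'(0+)=\infty$ creates a new boundary point in some planar domain (Theorem \ref{t:plane}). The Liouville property for positive functions can be lost as well (Theorem \ref{t:surface}).

Our results concern the minimal boundary; we do not study the topology of the full Martin compactification. The representation holds in all domains, bounded or not, but our examples of new boundary points are unbounded.

\paragraph*{Organization of the article and notation.}
Section \ref{s:prelim} lists the classical facts that we use. Section \ref{s:operator} contains the factorization and Section \ref{s:poisson} the representation theorem. Section \ref{s:compare} compares the two boundaries, and Section \ref{s:new} contains the examples. The mean value property and a Green function estimate are proved in the Appendix.

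\noindent\textbf{Notation:} We write $dx$ for the volume measure and $\la u,v\ra=\int_M uv\,dx$. The Laplace transform of a measure $\alpha$ on $[0,\infty)$ is $\wh\alpha$. The letters $c,C$ denote positive constants that may change from line to line, and $u\asymp v$ means $cv\le u\le Cv$.

\section{Preliminaries}\label{s:prelim}

Let $M$ be a connected non-compact smooth Riemannian manifold without boundary, not necessarily complete, and fix $o\in M$. Let $T=(T_t)_{t\ge0}$ be a subordinator with Laplace exponent
\[
\psi(\lambda)=b\lambda+\int_{(0,\infty)}(1-e^{-\lambda r})\,\nu(dr),
\]
where $b\ge0$ and $\int(1\wedge r)\,\nu(dr)<\infty$. Our only hypothesis is the following.

\medskip
\noindent\textbf{(A1)} The function $\psi$ is unbounded, that is, $b>0$ or $\nu((0,\infty))=\infty$.
\medskip

Under (A1), $T$ is strictly increasing. Let $\eta_t$ be the law of $T_t$ and let $U=\int_0^\infty\eta_t\,dt$. Then $\wh U=1/\psi$ and $U(\{0\})=0$. By the Markov property and the renewal theorem \cite[Chapter I]{Bertoin},
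\begin{equation}\label{eq:renewal}
\sup_{t\in\R} U([t,t+1])<\infty,\qquad \lim_{t\to\infty}U([t,t+1])=\frac1{\psi'(0+)},
\end{equation}
where $1/\infty=0$. We also need a special case of the theorem of Lau and Rao \cite{LR}.

\begin{lem}\label{l:LR}
Let $\eta$ be a probability measure on $(0,\infty)$. Let $q\ge0$ be continuous on $[0,\infty)$ and satisfy $q(t)=\int q(t+r)\,\eta(dr)$ for all $t\ge0$. Then $q(t+r)=q(t)$ for all $t\ge0$ and $r\in\supp\eta$.
\end{lem}

\subsection*{Transition kernels}

Let $p_t(x,y)$ be the minimal (Dirichlet) heat kernel of $M$ and $P_t$ its semigroup, see \cite{Gri}. We call a function \emph{caloric} if it is smooth, \emph{non-negative} and solves $\partial_tF=\Delta F$. The following facts are consequences of the local parabolic Harnack inequality and interior regularity.

\begin{enumerate}[label=\textbf{(H\arabic*)}]
\item\label{H1} For a compact set $E\subset M$ and $R\ge1$ there is $C$ such that every caloric $F$ on $\R\times M$ satisfies $F(t,y)\le CF(t',x)$ whenever $x,y\in E$ and $1\le t'-t\le R$.
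\item\label{H2} If an integral of caloric functions on $(t_1,t_2)\times M$ against a positive measure is finite at $(t_0,x_0)$, then it is caloric on $(t_1,t_0)\times M$. If $h\ge0$ and $P_{t_0}h(x_0)<\infty$, then $P_th$ is caloric for $0<t<t_0$ and $P_th\to h$ in $\Lloc$ as $t\to0$. The convergence is locally uniform when $h$ is continuous.
\item\label{H3} A caloric function on $(0,\infty)\times M$ that tends to $0$ locally uniformly as $t\to0$ stays caloric when extended by $0$ to $t\le0$.
\end{enumerate}

\subsection*{Green functions}

For $\lambda\ge0$ let $G_\lambda=\int_0^\infty e^{-\lambda t}P_t\,dt$. A smooth function $v\ge0$ with $\Delta v=\lambda v$ is called \emph{$\lambda$-harmonic}. It satisfies $P_tv\le e^{\lambda t}v$. A $0$-harmonic function $g$ is \emph{invariant} if $P_tg=g$ for all $t>0$. We use two classical theorems, see \cite{Ancona}.

\emph{Riesz decomposition.} Let $\lambda>0$, or let $\lambda=0$ and $M$ be Greenian. If $0\le u\in\Lloc$ and $(\lambda-\Delta)u$ is a non-negative measure $\rho$, then $u=G_\lambda\rho+v$ a.e., where $v$ is $\lambda$-harmonic. Also, $(\lambda-\Delta)G_\lambda\rho=\rho$ whenever $G_\lambda\rho\in\Lloc$.

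\emph{Martin representation.} Let $v_\xi$, $\xi\in\Sigma$, be the minimal $1$-harmonic functions, normalized by $v_\xi(o)=1$. The formula $v=\int_\Sigma v_\xi\,\zeta(d\xi)$ is a bijection between finite Borel measures $\zeta$ on $\Sigma$ and $1$-harmonic functions $v$.

\section{Operator $\psi(-\Delta)$}\label{s:operator}

Write $A=\psi(-\Delta)$. For $\phi\in C_c^\infty(M)$ the function $A\phi$ is bounded and is given by
\[
A\phi=-b\Delta\phi+\int_{(0,\infty)}(\phi-P_r\phi)\,\nu(dr).
\]
As in \cite{AD,BW}, we understand \eqref{eq:main} in the sense of distributions.

\begin{defn}\label{d:harmonic}
The cone $\HH_\psi$ consists of all $0\le h\in\Lloc(M)$ such that $hA\phi\in L^1(M)$ and $\la h,A\phi\ra=0$ for every $\phi\in C_c^\infty(M)$. A non-zero $h\in\HH_\psi$ is minimal if every element of $\HH_\psi$ below $h$ is a multiple of $h$.
\end{defn}

Proposition \ref{p:mean} shows that this agrees with the probabilistic definition used in \cite{Glover,SV}. For $\psi(\lambda)=\lambda^s$, $0<s\le1$, we write the index $s$ in place of $\psi$. Thus $\HH_1$ is the cone of classical non-negative harmonic functions.

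Fix $a\ge1$ so large that
\[
\kappa:=b+\int_{(0,a]}(e^r-1)\,\nu(dr)-\nu((a,\infty))\ge0.
\]
Define finite measures on $[0,\infty)$ by
\[
\alpha=b\del_{0}+\chi(r)\,dr,\qquad \beta=\kappa\del_0+\nu|_{(a,\infty)},\qquad\text{where}\quad \chi(r)=\int_{(r,a]}e^{r'-r}\,\nu(dr'),
\]
and $\del_0$ is the Dirac mass at $0$. The measure $\alpha$ is non-zero and has compact support. We have $\int_0^{r'}e^{r'-r}(F-F')(t+r)\,dr=e^{r'}F(t)-F(t+r')$. Hence every $0\le F\in C^1(0,\infty)$ with $\int F(t+r)\,\beta(dr)<\infty$ satisfies
\begin{equation}\label{eq:D}
\begin{split}
\DD F(t)&:=-bF'(t)+\int\big(F(t)-F(t+r)\big)\,\nu(dr)\\
&=\int(F-F')(t+r)\,\alpha(dr)-\int F(t+r)\,\beta(dr).
\end{split}
\end{equation}
The choice $F(t)=e^{-\lambda t}$ gives
\begin{equation}\label{eq:symbol}
\psi(\lambda)=(1+\lambda)\,\wh\alpha(\lambda)-\wh\beta(\lambda),\qquad\lambda\ge0.
\end{equation}
We set
\[
V=\int P_r\,\alpha(dr),\qquad N=\int P_r\,\beta(dr).
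\]

\begin{rem}
Let $\psi_a$ be the Bernstein function with drift $b$ and L\'evy measure $e^r\mathbf 1_{(0,a]}(r)\nu(dr)$. Then $\wh\alpha(\lambda)=1/\psi_a^*(1+\lambda)$. So $V$ is the conjugate Green operator of \cite{SV,BW}, formed with $\psi_a$ and $1-\Delta$ in place of $\psi$ and the base operator. The price of this change is the term $N$, and it has a favourable sign.
\end{rem}

\begin{prop}\label{p:factor}
A function $0\le h\in\Lloc$ belongs to $\HH_\psi$ if and only if $Vh,Nh\in\Lloc$ and $(1-\Delta)Vh=Nh$ in the sense of distributions.
\end{prop}

\begin{proof}
By \eqref{eq:symbol} and the spectral theorem, $A\phi=V(1-\Delta)\phi-N\phi$ for $\phi\in C_c^\infty(M)$. If $Vh,Nh\in\Lloc$, then Fubini's theorem shows that $hA\phi\in L^1$ and
\[
\la h,A\phi\ra=\la Vh,(1-\Delta)\phi\ra-\la Nh,\phi\ra.
\]
It remains to prove that $h\in\HH_\psi$ implies $Vh,Nh\in\Lloc$.

Let $0\le\phi\in C_c^\infty(M)$ and $E=\supp\phi$. Outside $E$ we have $|A\phi|=\int P_r\phi\,\nu(dr)$, while $\int_EhP_r\phi\le\|\phi\|_\infty\int_Eh$. Therefore
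\begin{equation}\label{eq:adm}
\int(1\wedge r)\,\la h,P_r\phi\ra\,\nu(dr)<\infty.
\end{equation}
This gives $Nh\in\Lloc$. Next choose $0\le\tilde\phi\in C_c^\infty(M)$ with $P_t\tilde\phi\ge\phi$ for $0\le t\le a$, which is possible by positivity and continuity. Then $P_r\phi\le P_{r'}\tilde\phi$ for $0\le r'-r\le a$. By \eqref{eq:adm} for $\tilde\phi$,
\[
\int\chi(r)\la h,P_r\phi\ra\,dr\le e^a\int_{(0,a]}r'\la h,P_{r'}\tilde\phi\ra\,\nu(dr')<\infty.\qedhere
\]
\end{proof}

If $g$ is invariant, then $\wh\alpha(0)=\wh\beta(0)$ and $G_1g=g$ give
\begin{equation}\label{eq:inv}
Vg=Ng=G_1Ng=\wh\alpha(0)g.
\end{equation}
In particular $g\in\HH_\psi$ for every $\psi$.

\section{Poisson kernel and harmonic functions}\label{s:poisson}

\begin{defn}
A boundary exit law is a caloric function $f=f_t(x)$ on $\R\times M$ such that $f_t=0$ for $t\le0$ and $P_tf_r=f_{t+r}$ for $t,r>0$. For $\lambda\ge0$ we write $\wh f_\lambda=\int_0^\infty e^{-\lambda t}f_t\,dt$.
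\end{defn}

For $t\le0$ we have $\int_0^\infty e^{-\lambda r}f_{t+r}\,dr=e^{\lambda t}\wh f_\lambda$. So by \ref{H2}, $\wh f_\lambda$ is either $\lambda$-harmonic or identically infinite. Tonelli's theorem gives
\begin{equation}\label{eq:res}
\wh f_\lambda=\wh f_1+(1-\lambda)G_\lambda\wh f_1\quad(0\le\lambda<1),\qquad
\wh f_0=\wh f_1+G_1\wh f_0,\qquad G_0\wh f_0=\int_0^\infty tf_t\,dt.
\end{equation}

Let $\PP$ be the set of $1$-harmonic functions $v$ with $e^{-t}P_tv\to0$ as $t\to\infty$.

\begin{lem}\label{l:exit}
If $v$ is $1$-harmonic, then $f_t=(1-\partial_t)P_tv$, $t>0$, defines a boundary exit law. The map $f\mapsto\wh f_1$ is a bijection from the boundary exit laws with $\wh f_1<\infty$ onto $\PP$.
\end{lem}

\begin{proof}
By \ref{H2} and \ref{H3}, the function $e^tv-P_tv$, extended by $0$ to $t\le0$, is caloric on $\R\times M$. Applying $\partial_t-1$ to it we obtain $f$, so $f$ is a smooth solution of the heat equation that vanishes for $t\le0$. Moreover,
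\begin{equation}\label{eq:exit}
v-e^{-t}P_tv=\int_0^te^{-r}f_r\,dr.
\end{equation}
Since $e^{-t}P_tv$ is non-increasing in $t$, we have $f\ge0$.

Applying $P_{t'}$ to \eqref{eq:exit} gives $\int_0^te^{-r}P_{t'}f_r\,dr=\int_0^te^{-r}f_{t'+r}\,dr$ for all $t,t'>0$. Hence for a.e.\ $r>0$ the identity $P_{t'}f_r(x)=f_{t'+r}(x)$ holds for a.e.\ $(t',x)$, and then for all $(t',x)$ by \ref{H2}. For any other $r$, choose such a number $r_0<r$ and write $f_r=P_{r-r_0}f_{r_0}$. So $f$ is a boundary exit law.

If $v\in\PP$, then \eqref{eq:exit} gives $v=\wh f_1$. Conversely, let $f$ be a boundary exit law with $\wh f_1<\infty$. Then $e^{-t}P_t\wh f_1=\int_t^\infty e^{-r}f_r\,dr$. This tends to $0$ as $t\to\infty$, and it determines $f$.
\end{proof}

\begin{defn}
The accessible boundary of $M$ is the Borel set $\Xi=\{\xi\in\Sigma:v_\xi\in\PP\}$. For $\xi\in\Xi$ we set $k^\xi_t=(1-\partial_t)P_tv_\xi$. The Poisson kernel of $\psi(-\Delta)$ is
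\[
K^\psi(x,\xi)=\int_0^\infty k^\xi_t(x)\,U(dt),
\]
and $\Xi_\psi=\{\xi\in\Xi:K^\psi(o,\xi)<\infty\}$.
\end{defn}

In a smooth bounded domain, $v_\xi$ is a multiple of the normal derivative of $G_1(x,\cdot)$ at a boundary point. Then $k_t^\xi$ is the same multiple of the normal derivative of $p_t(x,\cdot)$, and $K^\psi$ is the kernel of \cite{AD,Bio} up to normalization.

By dominated convergence, $\int v_\xi\,\zeta(d\xi)$ lies in $\PP$ if and only if $\zeta$ is carried by $\Xi$. Together with \eqref{eq:exit} and \ref{H2}, this shows that
\begin{equation}\label{eq:frep}
f_t=\int_\Xi k^\xi_t\,\zeta(d\xi)
\end{equation}
is a bijection between finite measures on $\Xi$ and boundary exit laws with $\wh f_1<\infty$.

\begin{prop}\label{p:potential}
Let $f$ be a boundary exit law, let $h=\int f_r\,U(dr)$, and suppose that $h(o)<\infty$. Then $h$ is smooth, $h\in\HH_\psi$, and
\begin{equation}\label{eq:Vh}
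Vh=\wh f_1+G_1Nh.
\end{equation}
For every compact $E$ and $t_0\ge0$ there is $C$, independent of $f$, such that
\begin{equation}\label{eq:harnack}
P_th(y)\le Ch(x),\qquad x,y\in E,\quad 0\le t\le t_0.
\end{equation}
In particular $\wh f_1(o)\le Ch(o)$.
\end{prop}

\begin{proof}
Since $U(\{0\})=0$, we have $P_th=\int f_{t+r}\,U(dr)$ for $t\ge0$. Choose $R$ and $t_1>0$ with $\eta_{t_1}([t_0+1,R])>0$. By \ref{H1}, $f_{t+r}(y)\le Cf_{r+r'}(x)$ for $r\ge0$ and $r'\in[t_0+1,R]$. Integrate this against $U(dr)\,\eta_{t_1}(dr')$ and use $U*\eta_{t_1}\le U$. We obtain \eqref{eq:harnack}. By \ref{H2}, the function $\int f_{t+r}\,U(dr)$ is caloric on $\R\times M$, so $h$ is smooth.

Let $\mathsf e(dr)=e^{-r}dr$. By \eqref{eq:symbol}, the measures $\alpha*U$ and $\mathsf e+\mathsf e*\beta*U$ have the same Laplace transform, so they are equal. Integrating $r\mapsto f_r$ against them gives \eqref{eq:Vh}. By \eqref{eq:harnack}, $Vh$ is locally bounded and $Vh(o)\le Ch(o)$. Hence $\wh f_1(o)\le Ch(o)$, $Nh\in\Lloc$ and $(1-\Delta)Vh=Nh$. Proposition \ref{p:factor} gives $h\in\HH_\psi$.
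\end{proof}

For the converse we regard $t\mapsto P_th(x)$ as a superharmonic function of the subordinator itself. The next lemma is its Riesz decomposition.

\begin{lem}\label{l:1d}
Let $0\le F\in C^1(0,\infty)$. Suppose that $\int F(t+r)\,\beta(dr)<\infty$ and $f(t):=\DD F(t)\ge0$ for all $t>0$. Then $Uf(t):=\int f(t+r)\,U(dr)\le F(t)$. If $Uf$ is continuous, then $F-Uf$ is constant.
\end{lem}

\begin{proof}
Fix $t,R>0$ and let $\tau_R=\inf\{t'>0:T_{t'}>R\}$, so that $\ex\tau_R=U([0,R])<\infty$. Take cut-off functions $\theta_n\in C_c^\infty(0,\infty)$ that increase to $1$ and equal $1$ near $[t,t+R]$. On this interval the bounded functions $\DD(F\theta_n)$ decrease to $f$. Dynkin's formula for $F\theta_n$ therefore gives, in the limit,
\[
F(t)=\ex F(t+T_{\tau_R})+\int_{[0,R]}f(t+r)\,U(dr).
\]
Letting $R\to\infty$ we get $Uf\le F$. By the strong Markov property, the last display also holds with $Uf$ in place of $F$. So $q=F-Uf\ge0$ satisfies $q(t)=\ex q(t+T_{\tau_R})$ for all $t,R>0$.

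By Lemma \ref{l:LR}, applied on each half-line $[\varepsilon,\infty)$, every point in the support of the law of $T_{\tau_R}$ is a period of $q$. We have $T_{\tau_R}\ge R$. Also $T_{\tau_R}\to0$ a.s.\ as $R\to0$, because $T$ is strictly increasing and right-continuous. Thus $q$ has arbitrarily small positive periods, and so it is constant.
\end{proof}

\begin{thm}\label{t:rep}
Assume (A1). A function $h$ belongs to $\HH_\psi$ if and only if
\begin{equation}\label{eq:rep}
h=g+\int_{\Xi}K^\psi(\cdot,\xi)\,\zeta(d\xi)\quad\text{a.e.},
\end{equation}
where $g$ is invariant and $\zeta$ is a measure on $\Xi$ with $\int K^\psi(o,\xi)\,\zeta(d\xi)<\infty$. The pair $(g,\zeta)$ is unique. The right-hand side is smooth, and on each compact set $E$ it satisfies $\sup_Eh\le C\inf_Eh$ with $C=C(M,E,\psi)$.
\end{thm}

\begin{proof}
\emph{Step 1: sufficiency.} Proposition \ref{p:potential} gives
\begin{equation}\label{eq:Klow}
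K^\psi(o,\xi)\ge c\,v_\xi(o)=c,\qquad\xi\in\Xi.
\end{equation}
So $\zeta$ is finite, and \eqref{eq:frep} defines a boundary exit law $f$. The integral in \eqref{eq:rep} equals $\int f_r\,U(dr)$. By Proposition \ref{p:potential} and \eqref{eq:inv}, the right-hand side of \eqref{eq:rep} is smooth and belongs to $\HH_\psi$. The Harnack inequality follows from \eqref{eq:harnack} and the classical Harnack inequality for $g$.

\emph{Step 2: the exit law of a solution.} Let $h\in\HH_\psi$. By Proposition \ref{p:factor} and the Riesz decomposition, $Vh=v+G_1Nh$ a.e., where $v$ is $1$-harmonic. Put $F(t,x)=P_th(x)$. Applying $P_t$ we get, for all $t>0$ and $x\in M$,
\begin{equation}\label{eq:step2}
\int F(t+r,x)\,\alpha(dr)=P_tv(x)+e^t\int_t^\infty e^{-r}P_rNh(x)\,dr.
\end{equation}
The right-hand side is at most $e^t(v+G_1Nh)(x)$, which is finite for a.e.\ $x$. Since $\alpha\ne0$ and $t$ is arbitrary, \ref{H2} shows that $F$ and $P_tNh=\int F(t+r,\cdot)\,\beta(dr)$ are caloric on $(0,\infty)\times M$. In particular all terms in \eqref{eq:step2} are finite and $C^1$ in $t$. Apply $1-\partial_t$ to \eqref{eq:step2} and use \eqref{eq:D}. The result is
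\[
\DD F(\cdot,x)(t)=(1-\partial_t)P_tv(x)=:f_t(x).
\]
By Lemma \ref{l:exit}, $f$ is a boundary exit law. In particular $f\ge0$.

\emph{Step 3: necessity.} Lemma \ref{l:1d} gives $\int f_{t+r}\,U(dr)\le P_th$ for $t>0$. By \ref{H2} the left-hand side is caloric on $\R\times M$. So $h_1=\int f_r\,U(dr)$ is finite, and the second part of Lemma \ref{l:1d} applies. It yields a function $g\ge0$ on $M$ such that
\[
P_th=g+P_th_1\quad\text{for all }t>0.
\]
Being a time-independent solution of the heat equation, $g$ is harmonic. Applying $P_{t'}$ to the last identity shows that $P_{t'}g=g$. Letting $t\to0$ gives $h=g+h_1$ a.e. Finally, $\wh f_1<\infty$ by Proposition \ref{p:potential}, so \eqref{eq:frep} gives \eqref{eq:rep}.

\emph{Step 4: uniqueness.} If \eqref{eq:rep} holds, then \eqref{eq:inv} and \eqref{eq:Vh} give
\[
Vh-G_1Nh=\int_\Xi v_\xi\,\zeta(d\xi).
\]
By the uniqueness in the Martin representation, $h$ determines $\zeta$, and hence also $g$.
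\end{proof}

\begin{cor}\label{c:minimal}
Up to positive multiples, the minimal elements of $\HH_\psi$ are the invariant minimal elements of $\HH_1$ and the functions $K^\psi(\cdot,\xi)$, $\xi\in\Xi_\psi$. Distinct points of $\Xi_\psi$ give functions that are neither proportional nor invariant.
\end{cor}

\begin{proof}
The correspondence $h\leftrightarrow(g,\zeta)$ is additive and bijective. So $h$ is minimal exactly when either $g=0$ and $\zeta$ is a point mass, or $\zeta=0$ and $g$ is minimal among invariant functions. The latter condition does not involve $\psi$. Applied to $\psi(\lambda)=\lambda$, it says that $g$ is minimal in $\HH_1$.
\end{proof}

\section{Comparison with the classical boundary}\label{s:compare}

By Corollary \ref{c:minimal}, comparing the minimal Martin boundaries of $\Delta$ and $\psi(-\Delta)$ amounts to comparing $\Xi_1$ with $\Xi_\psi$. For a boundary exit law $f$, \ref{H1} and Tonelli's theorem give
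\begin{equation}\label{eq:smooth}
c\int_0^\infty f_t(o)\,U([t+1,t+2])\,dt\le\int f_t(o)\,U(dt)\le C\int_0^\infty f_t(o)\,U([t-2,t-1])\,dt.
\end{equation}
Together with \eqref{eq:renewal}, this yields
\begin{equation}\label{eq:Kup}
K^\psi(o,\xi)\le CK^1(o,\xi),\qquad\text{and so}\qquad\Xi_1\subset\Xi_\psi.
\end{equation}
Since $k^\xi_t(o)$ is bounded near $t=0$, we also have $\Xi_{s'}\subset\Xi_s$ for $s<s'\le1$.

The conjugate Green operator of \cite{Glover,SV,BW} is $G^{\psi^*}=b+\int_0^\infty\nu((r,\infty))P_r\,dr$. The measure $b\del_0+\nu((r,\infty))\,dr$ has Laplace transform $\psi(\lambda)/\lambda$. Its mass is therefore $\psi'(0+)$, and its convolution with $U$ is Lebesgue measure on $[0,\infty)$. For $h$ as in \eqref{eq:rep} we obtain
\begin{equation}\label{eq:conj}
G^{\psi^*}h=\psi'(0+)\,g+\int_\Xi K^1(\cdot,\xi)\,\zeta(d\xi),
\end{equation}
with the convention $\infty\cdot0=0$. This formula shows exactly when the classical transfer breaks down.

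\begin{thm}\label{t:invariance}
We have $\Xi_\psi=\Xi_1$, and $G^{\psi^*}$ maps $\HH_\psi$ bijectively onto $\HH_1$, in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item $\psi'(0+)<\infty$ and $M$ is arbitrary.
\item $\psi$ is arbitrary, $M$ is Greenian, and there is $L<\infty$ such that
\begin{equation}\label{eq:life}
\int_0^\infty t\,p_t(o,y)\,dt\le L\,G_0(o,y),\qquad y\ne o.
\end{equation}
\end{enumerate}
Condition \eqref{eq:life} holds in every intrinsically ultracontractive bounded domain and in every planar domain of finite area.
\end{thm}

\begin{proof}
(a) By \eqref{eq:renewal} there is $t_1$ such that $U([t+1,t+2])\ge c$ for $t\ge t_1$. By \eqref{eq:smooth} and \eqref{eq:Klow},
\[
K^1(o,\xi)\le e^{t_1}v_\xi(o)+CK^\psi(o,\xi)\le CK^\psi(o,\xi).
\]
In view of \eqref{eq:Kup}, the same pairs $(g,\zeta)$ parametrize $\HH_\psi$ and $\HH_1$. The claim follows from \eqref{eq:conj}.

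(b) Jensen's inequality and \eqref{eq:life} give $G_0(o,\cdot)\le e^{2L}G_2(o,\cdot)$. An invariant $g\not\equiv0$ would have $G_0g(o)=\infty$ and $G_2g(o)<\infty$, so there is none. Since $G_2v_\xi\le v_\xi$, \eqref{eq:res} gives
\[
K^1(o,\xi)=1+G_0v_\xi(o)\le1+e^{2L}.
\]
By \eqref{eq:Klow} and \eqref{eq:Kup}, both cones are parametrized by all finite measures on $\Xi$. We conclude by \eqref{eq:conj} again.

Under intrinsic ultracontractivity, $p_t(o,y)\asymp e^{-\lambda_1t}\varphi_1(y)$ for $t\ge1$, where $(\lambda_1,\varphi_1)$ is the first eigenpair \cite{DS}. This implies \eqref{eq:life}. For a planar domain $\Omega$ of finite area, the theorem of Cranston and McConnell \cite{CM} states that
\begin{equation}\label{eq:CM}
G_0^\Omega w\le C|\Omega|\,w\quad\text{for every positive harmonic function $w$ in $\Omega$},
\end{equation}
with an absolute constant $C$. Taking $\Omega=M\setminus\{y\}$ and $w=G_0(\cdot,y)$ gives \eqref{eq:life}.
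\end{proof}

\begin{cor}\label{c:ricci}
Let $M$ be complete, with Ricci curvature bounded below. Then $\HH_\psi=\HH_1$ for every $\psi$ satisfying (A1). If the Ricci curvature is non-negative, then $\HH_\psi$ consists of constants.
\end{cor}

\begin{proof}
On such a manifold, non-negative solutions of the heat equation are determined by their initial values \cite{LY,Donnelly}. So every boundary exit law vanishes and $\Xi=\emptyset$. By Theorem \ref{t:rep}, both cones consist of the invariant functions. The last claim follows from Yau's theorem \cite{Yau} that positive harmonic functions are constant when the Ricci curvature is non-negative.
\end{proof}

\section{New boundary points}\label{s:new}

We now construct boundary exit laws that are integrable against $U(dt)$ but not against $dt$. Since $\int_0^1e^{-\lambda t}\lambda^{-s}d\lambda\asymp(1+t)^{s-1}$ for $0<s<1$, every boundary exit law satisfies
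\begin{equation}\label{eq:test}
\int_0^\infty f_t(o)\,t^{s-1}dt<\infty\iff\int_0^1\wh f_\lambda(o)\,\lambda^{-s}d\lambda<\infty.
\end{equation}
Both examples start from a subharmonic function.

\begin{lem}\label{l:leak}
Let $w\ge0$ be continuous on $M$, and let $\mu=\Delta w$ be a non-negative measure with $o\notin\supp\mu$. Suppose that $G_\lambda\mu(o)<\infty$ for all $\lambda\in(0,1]$. Then there is a boundary exit law $f$ such that $\wh f_1=w+G_1\mu-G_1w$ a.e.\ and
\[
\wh f_\lambda(o)\le w(o)+G_\lambda\mu(o),\qquad0<\lambda\le1.
\]
\end{lem}

\begin{proof}
We have $(\lambda-\Delta)(w+G_\lambda\mu)=\lambda w$. By the Riesz decomposition, $u_\lambda=w+G_\lambda\mu-\lambda G_\lambda w$ agrees a.e.\ with a $\lambda$-harmonic function. For $0<\lambda<1$, the resolvent equation $(1-\lambda)G_\lambda G_1=G_\lambda-G_1$ gives
\[
u_\lambda=u_1+(1-\lambda)G_\lambda u_1.
\]
In particular $G_\lambda u_1<\infty$ a.e., which forces the decreasing limit of $e^{-t}P_tu_1$ to vanish. So $u_1=\wh f_1$ for a boundary exit law $f$, by Lemma \ref{l:exit}. By \eqref{eq:res}, $\wh f_\lambda=u_\lambda\le w+G_\lambda\mu$ a.e. Both sides are continuous at $o$.
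\end{proof}

\subsection{Loss of the Liouville property}

The surface below has a cusp of the kind used for counterexamples to the $L^1$ Liouville property, see \cite{LS}.

\begin{thm}\label{t:surface}
There is a complete surface on which every non-negative harmonic function is constant, while $\HH_s$ contains a non-constant function for every $s\in(0,1)$.
\end{thm}

\begin{proof}
Let $M=\R\times S^1$ with the metric $dr^2+\sigma(r)^2d\vartheta^2$. Here $\sigma>0$ is smooth, $\sigma(r)=|r|$ for $r\le-1$, and $\sigma(r)=e^{-r^3}$ for $r\ge1$. The surface is complete. The integral $\int dr/\sigma$ diverges at both ends, so $M$ is conformal to the flat cylinder. Hence $M$ is recurrent, its non-negative harmonic functions are constant, and constants are invariant.

Let $w=\int_{-1}^rd\rho/\sigma(\rho)$ for $r\ge-1$, and $w=0$ for $r<-1$. Then $\mu=\Delta w$ is the measure $d\vartheta$ on the circle $\{r=-1\}$. Also $w\in L^1(M)$, since $\sigma w=O(r^{-2})$ as $r\to\infty$.

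The function $G_\lambda\mu$ is radial and $\lambda\int_MG_\lambda\mu\le2\pi$. On the Euclidean end $\{r<-1\}$ it is $\lambda$-harmonic and integrable. So it equals $B_\lambda\mathsf K_0(\sqrt\lambda|r|)$ there, where $\mathsf K_0$ is the Macdonald function and
\[
B_\lambda\int_{\sqrt\lambda}^\infty\mathsf K_0(\rho)\,\rho\,d\rho\le1.
\]
Taking $o$ on the circle $\{r=-2\}$, we get $G_\lambda\mu(o)\le C\log(2/\lambda)$ for $0<\lambda\le1$.

Let $f$ be given by Lemma \ref{l:leak}. It is not zero, because $\int G_1w\le\int w<\infty$ implies $\int\wh f_1\ge\int G_1\mu>0$. By \eqref{eq:test} and Proposition \ref{p:potential}, the function $\int_0^\infty f_t\,t^{s-1}dt$ belongs to $\HH_s$. Its measure $\zeta$ is not zero, so it is not constant, by the uniqueness in Theorem \ref{t:rep}.
\end{proof}

\subsection{Planar domains}

The previous example is recurrent. New points appear in Greenian domains too, and this shows that Theorem \ref{t:invariance}(a) is sharp.

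\begin{thm}\label{t:plane}
\begin{enumerate}[label=(\alph*)]
\item If $\psi$ satisfies (A1) and $\psi'(0+)=\infty$, there is a Greenian domain $D\subset\R^2$ for which $\Xi_\psi\ne\Xi_1$.
\item For every $s_0\in(0,1]$ there are a Greenian domain $D\subset\R^2$ and a point $\xi\in\Xi$ such that, for $s\in(0,1]$, we have $\xi\in\Xi_s$ if and only if $s<s_0$.
\end{enumerate}
\end{thm}

The domain is a half-plane joined to a thin horn through a sequence of small gaps. The end of the horn is accessible. The mass entering from that end leaks through the gaps, and its total contribution at $o$ is infinite. However, the mass from distant gaps arrives late, and $U$ gives little weight to late times.

Identify $\R^2$ with $\C$. Using the principal cube root, define
\[
H=\{z^{1/3}:\re z>0,\ -\pi<\im z<0\},\qquad w(y)=-\im\cosh(y^3),\quad y\in H.
\]
The horn $H$ lies below the real axis, its boundary contains $[0,\infty)$, and its area is finite. The map $y\mapsto-\cosh(y^3)$ is conformal from $H$ onto the upper half-plane $\mathbb H$. So $w$ is a minimal harmonic function in $H$, and it vanishes continuously on $\partial H$.

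Take sequences with $z_1\ge4$, $z_{n+1}\ge4z_n$ and $1\le c_n\le z_n^2$. Put
\[
\varepsilon_n=c_n^{1/2}e^{-z_n^3/2},\qquad I_n=(z_n-\varepsilon_n,z_n+\varepsilon_n),\qquad D=\mathbb H\cup H\cup\bigcup_nI_n,\qquad o=i.
\]
The lower half of the disc $B(z_n,\varepsilon_n)$ lies in $H$, so $D$ is a Greenian domain. Extend $w$ by $0$ to $D$. Then $\mu=\Delta w$ is the measure $3x^2\sinh(x^3)\,dx$ on $\bigcup_nI_n$. Green operators without a superscript now refer to $D$. The next estimate is proved in Appendix \ref{ap:green}.

\begin{lem}\label{l:green}
Let $\theta(\lambda,z)=\min\{1,z^2e^{-\sqrt\lambda z/2}\}$. For $0\le\lambda\le1$,
\[
c\sum_{n:\,\lambda z_n^2\le1}c_n\le G_\lambda\mu(o)\le C\sum_nc_n\,\theta(\lambda,z_n).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{t:plane}]
The upper bound in Lemma \ref{l:green} is finite for $\lambda>0$. So Lemma \ref{l:leak} provides a boundary exit law $f$ on $D$. Let $\zeta$ be its measure in \eqref{eq:frep}.

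\emph{Step 1: the end of the horn.} By \eqref{eq:CM}, $G_0^Hw\le Cw$, so $w$ is not invariant in $H$. Apply Corollary \ref{c:minimal} in $H$ with $\psi(\lambda)=\lambda$. It gives $w=\int_0^\infty k_t\,dt$, where $k$ is a boundary exit law of $H$ and $w_1:=\wh k_1$ is a minimal $1$-harmonic function in $H$. By \eqref{eq:res} and Jensen's inequality,
\[
w\ge w_1\ge w\exp(-G_0^Hw/w)\ge cw.
\]
Extend $w_1$ by $0$ to $D$. By odd reflection it is smooth up to each $I_n$ from below. Thus $\mu_1=(\Delta-1)w_1$ is the measure on $\bigcup_nI_n$ whose density is the inner normal derivative of $w_1$, and $\mu_1\ge c\mu$.

The non-negative function $u=w-w_1+G_1\mu$ satisfies $(1-\Delta)u=w+\mu_1$. By the Riesz decomposition $u\ge G_1w$, which means that
\begin{equation}\label{eq:dom}
\wh f_1\ge w_1.
\end{equation}

\emph{Step 2: if $s_0\in(0,1]$ and $\sum_nc_nz_n^{2s_0-2}=\infty$, then $\zeta$ is not carried by $\Xi_{s_0}$.} Suppose that it is. Let $f^j$ be the exit law of the restriction of $\zeta$ to $\{j-1\le K^{s_0}(o,\cdot)<j\}$. Then $f=\sum_{j\ge1}f^j$, and
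\begin{equation}\label{eq:fj}
\int_0^\infty f^j_t(o)\,t^{s_0-1}dt<\infty\quad\text{for each }j.
\end{equation}
Restrict the $1$-harmonic functions $\wh{f^j}_1$ to $H$. By \eqref{eq:dom}, the Martin measure of their sum has an atom at the point corresponding to $w_1$. This measure is the sum of their Martin measures, so one of them has such an atom. Thus $\wh{f^j}_1\ge\varepsilon w_1$ in $D$ for some $j$ and some $\varepsilon>0$.

Let $\lambda\in[0,1]$ be such that $\wh{f^j}_\lambda$ is finite. Then $\wh{f^j}_\lambda-\varepsilon w_1\ge0$ and
\[
(\lambda-\Delta)\big(\wh{f^j}_\lambda-\varepsilon w_1\big)=\varepsilon\mu_1+\varepsilon(1-\lambda)w_1\ge c\varepsilon\mu.
\]
The Riesz decomposition and Lemma \ref{l:green} give
\[
\wh{f^j}_\lambda(o)\ge c\varepsilon\sum_{n:\,\lambda z_n^2\le1}c_n,
\]
and this holds trivially when $\wh{f^j}_\lambda$ is infinite. If $s_0=1$, the choice $\lambda=0$ contradicts \eqref{eq:fj}. If $s_0<1$, we get
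\[
\int_0^1\wh{f^j}_\lambda(o)\,\lambda^{-s_0}d\lambda\ge c\varepsilon\sum_nc_nz_n^{2s_0-2}=\infty,
\]
which contradicts \eqref{eq:fj} by \eqref{eq:test}.

\emph{Step 3: proof of (a).} By \eqref{eq:renewal}, the function $\omega(t)=U([t-2,t-1])$ is bounded and tends to $0$. Choose $1\le t_1<t_2<\dots$, with $t_j\to\infty$, such that $\omega\le2^{-j}$ on $[t_j,\infty)$. Let $\gamma$ be the finite measure on $(0,1]$ with mass $2^{-j}$ at $1/t_j$. Then
\[
\omega(t)\le C\int e^{-\lambda t}\,\gamma(d\lambda),\qquad t\ge0.
\]
By dominated convergence, $\int\theta(\lambda,z)\,\gamma(d\lambda)\to0$ as $z\to\infty$. Take $c_n=1$, and take $z_n$ so large that this integral is at most $2^{-n}$ for $z=z_n$. Since $w(o)=0$, \eqref{eq:smooth} and Lemmas \ref{l:leak} and \ref{l:green} give
\[
\int_\Xi K^\psi(o,\xi)\,\zeta(d\xi)=\int f_t(o)\,U(dt)\le C\int\wh f_\lambda(o)\,\gamma(d\lambda)\le C\sum_n2^{-n}<\infty.
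\]
So $\zeta$ is carried by $\Xi_\psi$. By Step 2 with $s_0=1$, it is not carried by $\Xi_1$.

\emph{Step 4: proof of (b).} Take $z_n=4^n$ and $c_n=z_n^{2-2s_0}$, so that Step 2 applies. Let $s<s_0$. For $\lambda\ge(16\log z/z)^2$ we have $\theta(\lambda,z)\le z^{-6}$. Hence
\[
\int_0^1\theta(\lambda,z)\,\lambda^{-s}d\lambda\le C\Big(\frac{\log z}{z}\Big)^{2-2s},\qquad z\ge4.
\]
It follows that
\[
\int_0^1\wh f_\lambda(o)\,\lambda^{-s}d\lambda\le C\sum_nz_n^{2(s-s_0)}(\log z_n)^2<\infty.
\]
By \eqref{eq:test}, $\zeta$ is carried by $\Xi_s$. The sets $\Xi_s$ decrease in $s$, so $\zeta$ is carried by $\bigcap_{s<s_0}\Xi_s$. By Step 2 this intersection contains a point outside $\Xi_{s_0}$, and that point has the required property.
\end{proof}

\appendix
\section{Appendix}

\subsection{The mean value property}

Let $X$ be the minimal diffusion on $M$ with generator $\Delta$, independent of $T$, and let $Y_t=X_{T_t}$. Functions are taken to vanish at the cemetery. For a relatively compact open set $B\subset M$, let $\tau_B$ be the exit time of $Y$ from $B$.

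\begin{prop}\label{p:mean}
The smooth version of every $h\in\HH_\psi$ satisfies
\begin{equation}\label{eq:mean}
h(x)=\ex_xh(Y_{\tau_B}),\qquad x\in B,
\end{equation}
for all relatively compact open sets $B$. Conversely, every locally integrable Borel function $h\ge0$ with this property belongs to $\HH_\psi$.
\end{prop}

\begin{proof}
Put $H_Bu=\ex_\cdot u(Y_{\tau_B})$ and $R_Bu=\ex_\cdot\int_0^{\tau_B}u(Y_t)\,dt$. The function $R_B1$ is bounded, because the probability that $Y_1\notin\overline B$ is bounded below on $\overline B$. The operator $R_B$ is symmetric \cite[Section 4.1]{FOT}. It does not charge null sets, since $Y_t$ has a density for $t>0$. Dynkin's formula reads
\begin{equation}\label{eq:dynkin}
u=H_Bu+R_BAu\quad\text{in }B,\qquad u\in C_c^\infty(M).
\end{equation}

Let $h\in\HH_\psi$ be smooth. Take cut-off functions $\theta_n\in C_c^\infty(M)$ that increase to $1$ and equal $1$ near $\overline B$. The bounded functions $A(h\theta_n)$ decrease on $B$. For $\phi\in C_c^\infty(B)$ we have $\la A(h\theta_n),\phi\ra=\la h\theta_n,A\phi\ra\to0$, so their limit is $0$ a.e.\ in $B$. Passing to the limit in \eqref{eq:dynkin} with $u=h\theta_n$ gives \eqref{eq:mean}.

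Conversely, assume \eqref{eq:mean}. Let $0\le\phi\in C_c^\infty(M)$ and $B\supset\supp\phi$. Then $\phi=R_BA\phi$ in $B$, by \eqref{eq:dynkin}. For $u\in C_c^\infty(M)$, the symmetry of $R_B$ and $A$ gives
\[
\int_BH_Bu\,A\phi=\int_BuA\phi-\int_B\phi\,Au=-\int_{M\setminus B}uA\phi.
\]
The outer expressions are integrals of $u$ against Radon measures. So they agree for all bounded Borel $u$ with compact support. Let such functions increase to $h$. The left-hand side converges to $\int_BhA\phi$ by \eqref{eq:mean} and dominated convergence. The right-hand side converges monotonically, since $A\phi\le0$ outside $B$. Hence $hA\phi\in L^1$ and $\la h,A\phi\ra=0$. Every test function is a difference of two non-negative ones, so $h\in\HH_\psi$.
\end{proof}

\subsection{Proof of Lemma \ref{l:green}}\label{ap:green}

Let $g_\lambda=G_\lambda(o,\cdot)$, extended by $0$ outside $D$. All boundary points of $D$ are regular. So $g_\lambda$ is continuous and subharmonic in $\C\setminus\{o\}$, and it vanishes on $\R\setminus\bigcup_nI_n$. Since $z_n^2\varepsilon_n\le1$, the density of $\mu$ on $I_n$ is comparable to
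\[
z_n^2e^{z_n^3}=c_nz_n^2\varepsilon_n^{-2}.
\]
It therefore suffices to prove that
\begin{align}
g_\lambda&\le C\varepsilon_nz_n^{-2}\,\theta(\lambda,z_n)&&\text{on }I_n,\label{eq:gup}\\
g_\lambda&\ge c\,\varepsilon_nz_n^{-2}&&\text{on the middle half of $I_n$, if }\lambda z_n^2\le1.\label{eq:glow}
\end{align}

\noindent\textbf{Lower bound:} For $y=z_n+i\varepsilon_n/2$ we have
\[
p_t(o,y)\ge p_t^{\mathbb H}(o,y)=\frac1{4\pi t}\,e^{-|y-i|^2/(4t)}\big(1-e^{-\varepsilon_n/(2t)}\big).
\]
Integration over $z_n^2\le t\le2z_n^2$ gives $g_\lambda(y)\ge c\varepsilon_nz_n^{-2}$ when $\lambda z_n^2\le1$. The Harnack inequality in $B(z_n,\varepsilon_n)\subset D$, whose constant is uniform for $\lambda\le1$, yields \eqref{eq:glow}.

\noindent\textbf{Upper bound:} Let $S_n=z_n+[-1,1]^2$. We first show that
\begin{equation}\label{eq:gap}
\sup_{I_n}g_\lambda\le3\varepsilon_n\sup_{S_n}g_\lambda.
\end{equation}
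Use the coordinate $y=y_1+iy_2$ centred at $z_n$, and put
\[
\Phi(y)=2\re\sqrt{\varepsilon_n^2-y^2}+\re(y^2).
\]
This function is continuous, and it is harmonic off the slits $\{y_2=0,\ |y_1|\ge\varepsilon_n\}$. The identity $2(\re\sqrt z)^2=|z|+\re z$ shows that $\re\sqrt{\varepsilon_n^2-y^2}\ge|y_2|$. So $\Phi\ge|y_2|+y_1^2$ in $S_n$. In particular $\Phi\ge1$ on $\partial S_n$, and $\Phi\ge0$ on the slits, where $g_\lambda=0$. The maximum principle gives $g_\lambda\le\Phi\sup_{S_n}g_\lambda$ in $S_n$. Since $\Phi\le3\varepsilon_n$ on $I_n$, we obtain \eqref{eq:gap}.

The function $g_0$ is bounded outside $B(o,1/2)$. By \eqref{eq:gap}, $g_0\le C\varepsilon_k$ on each $I_k$. In each of the two half-planes, $g_0$ is at most the Poisson integral of $g_0|_\R$, to which $G_0^{\mathbb H}(o,\cdot)$ is added in the upper one. On $S_n$ the contributions are as follows.
\begin{itemize}
\item The Green function $G_0^{\mathbb H}(o,\cdot)$ is at most $Cz_n^{-2}$.
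\item The interval $I_n$ contributes at most $C\varepsilon_n\le Cz_n^{-2}$.
\item An interval $I_k$ with $k\ne n$ lies at distance at least $z_n/4$ from $S_n$, and it contributes at most $C\varepsilon_k^2z_n^{-2}$.
\end{itemize}
Summing, we get $g_\lambda\le g_0\le Cz_n^{-2}$ on $S_n$. If $\sqrt\lambda z_n\ge1$, comparison with the whole plane also gives
\[
g_\lambda(y)\le\frac1{2\pi}\mathsf K_0\big(\sqrt\lambda\,|y-o|\big)\le Ce^{-\sqrt\lambda z_n/2},\qquad y\in S_n.
\]
If $\sqrt\lambda z_n<1$, then $\theta(\lambda,z_n)=1$. In both cases $\sup_{S_n}g_\lambda\le Cz_n^{-2}\theta(\lambda,z_n)$, and \eqref{eq:gap} gives \eqref{eq:gup}.\qed

\end{document}
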